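# Bounded functions on Rapoport–Zink spaces and local Shimura varieties

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $X$ be a $p$-divisible group over an algebraically closed field of characteristic $p>0$, with or without a principal quasi-polarization. We determine the global functions on its Rapoport–Zink space. Either this space is a disjoint union of formal polydiscs, or all functions on it and on its special fibre are locally constant. In the second case the same holds for the bounded analytic functions at every finite level. No hypothesis is made on $p$ or on the Newton polygon. We also prove that bounded functions are locally constant on the basic local Shimura varieties of an arbitrary reductive group, provided that the simple factors of $J_b$ are isotropic. An application to Newton stratifications is included.

**KEY WORDS:** $p$-divisible groups, Rapoport–Zink spaces, local Shimura varieties, formal functions, local models, Newton strata.

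**MSC 2020:** 11G18, 14B20, 14G22, 14G35, 14L05.

## 1. Introduction

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$, and put $W=W(k)$. A $p$-divisible group $X$ over $k$ is the product of its multiplicative, local-local and étale parts. Write $c_0$ and $d_0$ for the codimension and the dimension of the local-local part.

The *Rapoport–Zink space* $\mathcal M(X)$ classifies $p$-divisible groups equipped, modulo $p$, with a quasi-isogeny $\rho$ from $X$. It is formally smooth and locally formally of finite type over $W$ [RZ, Thm. 2.16]. Its *base point* is $(X,\mathrm{id})$. If $\lambda$ is a principal quasi-polarization of $X$, let $\mathcal M(X,\lambda)$ be the closed formal subscheme over which $\rho$ carries $\lambda$ to a principal quasi-polarization. It is formally smooth as well. The generic fibres of these spaces and their coverings of finite level are $p$-adic counterparts of Hermitian symmetric domains.

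Every Hermitian symmetric domain is a bounded domain. In the $p$-adic theory the two classical examples behave in opposite ways. The Lubin–Tate space is an open polydisc. Drinfeld's space [Dr] has only constant bounded functions, because it has a $p$-adic formal model whose special fibre is a connected union of projective varieties.

Neither argument applies to a general Rapoport–Zink space. A function is locally constant on the reduced locus, but this locus usually has large codimension in the special fibre, and its components can have negative normal bundles. Our aim is to decide which of these spaces carry nonconstant bounded functions.

**1.1. Definition.** We call $X$ *narrow* if $\min(c_0,d_0)\le 1$, and *wide* otherwise. A formal scheme over $k$ or $W$ is *Liouville* if all its global functions are locally constant. A smooth rigid space in characteristic $0$ is *Liouville* if $df=0$ for every bounded analytic function $f$ on it.

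If $X$ is narrow, the reduced locus of $\mathcal M(X)$ is discrete [Vi, Thm. B]. Then $\mathcal M(X)$ and $\mathcal M(X,\lambda)$ are disjoint unions of formal polydiscs. All the remaining cases are settled by the following theorem.

**1.2. Basic Theorem A.** *Suppose that $X$ is wide, and let $\mathcal M$ be $\mathcal M(X)$ or $\mathcal M(X,\lambda)$. The following spaces are Liouville:*

**(i)** *the special fibre $\mathcal M_k=\mathcal M\otimes_Wk$;*

**(ii)** *the formal scheme $\mathcal M$;*

**(iii)** *every finite étale cover of the generic fibre of $\mathcal M$, over any complete extension of $W[1/p]$.*

Now let $(G,b,\{\mu\})$ be a local Shimura datum over $\mathbb Q_p$ with $b$ basic, and let $J=J_b$ be the associated inner form of $G$. Let $(M_K)_{K\subset G(\mathbb Q_p)}$ be the tower of local Shimura varieties ([RV], [SW2, §24.1]). We view it over a finite extension of $\breve{\mathbb Q}_p$ that contains the reflex field.

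**1.3. Basic Theorem B.** *Suppose that every $\mathbb Q_p$-simple factor of $J^{\rm ad}$ on which $\mu$ is nontrivial is isotropic. Then every $M_K$ is Liouville.*

Here $G$ may be ramified or exceptional, and $p$ may be $2$.

**1.4. Example.** Let $X$ be simple of slope $2/5$. Each connected component of $\mathcal M(X)_k$ is a six-dimensional formal neighbourhood of a single projective line [Vi, Thm. D]. By Theorem A it has only constant functions. Theorem B does not apply, since $J^{\rm ad}$ is anisotropic.

**1.5. Example.** At infinite level a Rapoport–Zink space embeds into a power of the universal cover of $X$ [SW1, §6.3], and so has many bounded functions. If $X$ is wide, those which descend to a finite level are locally constant.

**1.6. Earlier work, and what is left open.** The reduced loci are studied in [Vi], and those of dimension zero are classified in [GHR]. The Stein property, which requires many unbounded functions, is studied in [Ya]. Apart from the zero-dimensional reduced loci and the spaces of Drinfeld type, we know of no earlier determination of the bounded functions.

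The principle that positivity forces formal functions to be constant goes back to [HM]. Lemma 2.2 is related to the computations of boundary divisors in [DL, §9] and of Hasse invariants in [GK]. Its proof uses the sign reversal criterion of [GN]. The group of quasi-isogenies used in 4.3 is the one studied in [CS, §4.2].

Two cases are not decided here, except for the general linear and symplectic groups of Theorem A: non-basic data, and basic data with $J^{\rm ad}$ anisotropic.

**1.7. On contents.** Section 2 proves a vanishing criterion for formal functions. Section 3 applies it to Demazure resolutions at Iwahori level. Theorem A is proved in Section 4, by passing from height four to all wide groups. Theorem B is proved in Section 5. Section 6 treats Newton strata.

We often use the *identity principle*: on a connected formally smooth formal scheme, a function with zero germ at one closed point is zero.

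## 2. Complements on formal functions

**2.1. A setting.** Let $\beta_1,\dots,\beta_l$ be nonzero vectors in a Euclidean space. Let $\Theta$ be an endomorphism of this space with $|\Theta x|=|x|/p$ for all $x$. Put $\xi_j=(1-\Theta)^{-1}\beta_j$ and

$$\xi_j^{(i)}=\begin{cases}\xi_j&\text{if }0\le i<j,\\ \Theta\xi_j&\text{if }j\le i\le l,\end{cases}\qquad \alpha_{ij}=\bigl(\beta_i,\ \xi_j^{(i-1)}+\xi_j^{(i)}\bigr).$$

**2.2. Lemma.** *We have $\alpha_{jj}>0$. For every nonempty $S\subset\{1,\dots,l\}$ there are positive numbers $m_i$, $i\in S$, such that $\sum_{i\in S}m_i\alpha_{ij}>0$ for all $j\in S$.*

*Proof.* Let $c\in\mathbb R^l$ and put $x_i=\sum_jc_j\xi_j^{(i)}$. Then $x_{i-1}-x_i=c_i\beta_i$ and $x_l=\Theta x_0$. Therefore

$$c_i\sum_j\alpha_{ij}c_j=|x_{i-1}|^2-|x_i|^2 .$$

If all these numbers are $\le0$, then $|x_0|\le\dots\le|x_l|=|x_0|/p$. All the $x_i$ then vanish, and so $c=0$.

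Taking for $c$ a basis vector gives $\alpha_{jj}>0$. Moreover, no nonzero $c\ge0$ supported on $S$ satisfies $\sum_j\alpha_{ij}c_j\le0$ for all $i\in S$. By Ville's theorem of the alternative, the required inequalities have a solution with $m_i\ge0$. A small perturbation makes all the $m_i$ positive. $\square$

**2.3. Proposition.** *Let $\mathcal Y$ be formally smooth, locally formally of finite type and of pure dimension $l$ over $k$. Let $D_1,\dots,D_l$ be effective Cartier divisors on $\mathcal Y$, and put $P=\bigcap_iD_i$. Suppose that for every closed point $y\in P$:*

**(i)** *local equations $z_1,\dots,z_l$ of the $D_i$ form a regular system of parameters at $y$;*

**(ii)** *for each $j$, the connected component $E$ of $\bigcap_{i\ne j}D_i$ through $y$ is a smooth projective curve, and there is $\delta>0$ with $D_i\cdot E=\delta\alpha_{ij}$ for all $i$.*

*If $f\in\mathcal O(\mathcal Y)$ vanishes on $P$, then $f=0$ on every connected component of $\mathcal Y$ that meets $P$.*

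*Proof.* Expand $f$ as a power series in the $z_i$ at each point of $P$. Let $\Delta\subset\mathbb N^l$ be the set of exponents that occur in at least one of these series. Then $0\notin\Delta$. By the identity principle it suffices to derive a contradiction from $\Delta\neq\emptyset$.

We construct pairs $(S,u)$, with $S\subset\{1,\dots,l\}$ and $u\in\mathbb R^l$, such that the set

$$\Delta_{S,u}=\{a\in\Delta\mid a_i=u_i\text{ for all }i\notin S\}$$

is nonempty and all its elements satisfy $a\ge u$. Start with $S=\{1,\dots,l\}$ and $u=0$. Given a pair with $S\ne\emptyset$, take $m$ as in Lemma 2.2, extended by zero outside $S$. Replace $u$ by $u+sm$, where $s\ge0$ is the largest number that preserves the inequalities $a\ge u$. Then $u_i=\min\{a_i\mid a\in\Delta_{S,u}\}$ for some $i\in S$. Remove this $i$ from $S$.

After $l$ steps $u$ is an element $a$ of $\Delta$. It is the smallest element for the lexicographic order given by the order of removal. Let $j$ be the index removed last. It belongs to every set $S$ that was used. Since $a\neq0$, at least one step had $s>0$. Hence

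$$\sum_ia_i\alpha_{ij}>0. \tag{1}$$

Choose $y\in P$ at which $z^a$ occurs, and let $E$ be the curve attached to $y$ and $j$. Put $\mathcal I=\sum_{i\ne j}\mathcal O(-(a_i+1)D_i)$. Along $E$, the sheaf $\mathcal O/\mathcal I$ has a filtration whose quotients are the line bundles $\mathcal O_E(-\sum_{i\ne j}b_iD_i)$ with $0\le b_i\le a_i$. Its smallest term is $\mathcal L=\mathcal O_E(-\sum_{i\ne j}a_iD_i)$.

By the minimality of $a$, at each point of $E\cap P$ every monomial of $f$ that is not in $\mathcal I$ is divisible by $z^a$. So the image of $f$ in $(\mathcal O/\mathcal I)/\mathcal L$ has zero germ at $y$, and is therefore zero along $E$. Thus $f$ defines a section of $\mathcal L$. This section is nonzero, and it vanishes to order at least $a_j$ at each point of $E\cap D_j$. It follows that $\sum_ia_i\,D_i\cdot E\le0$, which contradicts (1). $\square$

## 3. Formal functions at Iwahori level

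**3.1. A setting.** Let $F/\mathbb Q_p$ be a finite extension of ramification index $e$ and residue degree $\nu$. Let $B$ be a central division algebra over $F$. Consider a basic EL datum [RZ, Ch. 3] whose group is $\mathrm{Res}_{F/\mathbb Q_p}\mathrm{GL}_r(B)$, together with a maximal chain of $\mathcal O_B$-lattices. Put $n=r[B:F]^{1/2}$. *In this section we assume that $J^{\rm ad}$ is isotropic.*

Let $O$ be the ring of integers of a finite extension of $W[1/p]$ that contains the reflex field. Let $\mathcal M$ and $\mathbf M$ be the flat closures, over $O$, of the Rapoport–Zink space and of its local model. Let $\mathcal G$ be the automorphism group scheme of the lattice chain. We use two facts.

**(a)** The trivializations of the de Rham chain form a $\mathcal G$-torsor over $\mathcal M$, which maps equivariantly to $\mathbf M$. Étale locally on $\mathcal M$, a suitable section gives a formally étale map to $\mathbf M$ [RZ, Prop. 3.33].

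**(b)** The scheme $\mathbf M_k$ is reduced, and its irreducible components are normal Schubert varieties in the product of $\nu$ affine flag varieties of $\mathrm{GL}_n$. Indeed, Morita equivalence for the hereditary order $\mathcal O_B\otimes W$ identifies $\mathbf M$ with a product of $\nu$ of the local models of [PR, Thm. A].

In particular $\mathcal M$ is normal.

A point of $\mathbf M_k$ is a collection $\Lambda'$ of $\nu$ complete periodic lattice chains in $k((t))^n$. It satisfies $t^e\Lambda\subset\Lambda'\subset\Lambda$, where $\Lambda$ is the standard collection. Modulo periodicity the lattices are indexed by a set $\Omega$, which is a union of $\nu$ cycles of length $n$. Put $\mathrm{gr}_\omega\Lambda'=\Lambda'_\omega/\Lambda'_{\omega-1}$. The canonical isomorphism

$$\mathrm{gr}_\omega\Lambda'\cong\mathrm{gr}_\omega\Lambda\otimes\det(\Lambda_{\omega-1}/\Lambda'_{\omega-1})\otimes\det(\Lambda_\omega/\Lambda'_\omega)^{-1} \tag{2}$$

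shows that this line bundle is $\mathcal G_k$-equivariant.

Let $\tau\in\mathbf M_k$ be the point at which $\Lambda'$ is $\Lambda$ with shifted indices. Let $\mathbb P_\omega$ be the projective line of the collections that agree with $\tau$ outside the index $\omega$.

Over a perfect base, a point of $\mathcal M$ likewise gives chains $\mathbb D=(\mathbb D_\omega)$ of covariant Dieudonné lattices. The Hodge filtration is $\vartheta\mathbb D/p\mathbb D$, where $\vartheta$ is the Verschiebung. Let $P\subset\mathcal M(k)$ be the set of points lying over $\tau$. At these points $\vartheta\mathbb D$ is a shift of $\mathbb D$. The set $P$ is nonempty, because a basic class has a representative that normalizes an Iwahori subgroup.

**3.2. Lemma.** *Let $y\in P$, and suppose that $\mathbb P_\omega\subset\mathbf M_k$. The connected component $E$ through $y$ of the part of $\mathcal M_k$ lying over $\mathbb P_\omega$ is a smooth projective curve.*

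*Proof.* The lattices at $y$ form a $\vartheta$-stable chamber in the building, so $\vartheta$ permutes $\Omega$. The fixed points of this chamber form a chamber for $J^{\rm ad}$. Hence the number of orbits in $\Omega$ is $1+\mathrm{rank}_{\mathbb Q_p}J^{\rm ad}\ge2$. The permutation is transitive on the $\nu$ cycles and preserves their cyclic order. So no orbit contains two consecutive indices, and the lattices indexed by one orbit can be varied independently.

Let $\omega_0$ correspond to $\omega$ under the shift $\tau$, and let $h$ be the length of its orbit. Let $\ell$ be a lattice strictly between $\mathbb D_{\omega_0-1}$ and $\mathbb D_{\omega_0+1}$. Replace the $h$ lattices of the orbit by $\ell,\vartheta\ell,\dots,\vartheta^{h-1}\ell$. Up to the shift, the new chains differ from their images under $\vartheta$ only at $\omega_0$. Their relative position is therefore that of a point of $\mathbb P_\omega\subset\mathbf M_k$. In particular they are chains of Dieudonné lattices.

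The lattices $\ell$ are parametrized by the perfection of $\mathbb P^1$. Dieudonné theory over perfect rings [La, Thm. D] gives a nonconstant morphism from this perfection to $E$. By 3.1 (a), $E$ is connected and formally smooth of dimension one. Its reduced locus is not a point, so $E$ is a smooth curve. It is projective, being the image of the perfection of $\mathbb P^1$. $\square$

**3.3. Theorem.** *Let $C$ be a connected component of the union of $P$ and of the curves of Lemma 3.2. Let $\mathcal N$ be the completion of $\mathcal M$ along $C$. Then $\mathcal O(\mathcal N_k)=k$ and $\mathcal O(\mathcal N)=O$.*

*Proof.* The second equality follows from the first by flatness. Let $f\in\mathcal O(\mathcal N_k)$. It is constant on $C$, so we may assume that it vanishes on $C$. We show that $f=0$.

**3.3.1. Demazure resolutions.** Let $S$ be an irreducible component of $\mathbf M_k$, of dimension $l$. A reduced word $(\omega_1,\dots,\omega_l)$ for $S$ defines the smooth projective variety $\widetilde S$ of galleries

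$$\tau=\Lambda^{(0)},\ \Lambda^{(1)},\ \dots,\ \Lambda^{(l)},$$

in which $\Lambda^{(i)}$ agrees with $\Lambda^{(i-1)}$ outside the index $\omega_i$. All the $\Lambda^{(i)}$ lie in $S$, so $\mathcal G_k$ acts on $\widetilde S$. The map $\Lambda^{(l)}:\widetilde S\to S$ is birational and has connected fibres. The divisors $D_i=\{\Lambda^{(i-1)}=\Lambda^{(i)}\}$ have simple normal crossings. Their intersection is one point over $\tau$, and $\bigcap_{i\neq j}D_i$ maps isomorphically onto $\mathbb P_{\omega_j}$.

Twisting $\widetilde S$ by the torsor of 3.1 (a) gives a proper morphism $\mathcal Y\to\mathcal N_k$. We keep the notation $D_i$ and $\mathrm{gr}_\omega\Lambda^{(i)}$ on $\mathcal Y$. The formal scheme $\mathcal Y$ is formally smooth of dimension $l$ and satisfies 2.3 (i). By Lemma 3.2, each $E$ as in 2.3 (ii) is a smooth projective curve.

**3.3.2. Intersection numbers.** Fix such a curve $E\subset\bigcap_{i\ne j}D_i$. Let $(\varepsilon_\omega)$ be the standard orthonormal basis of $\mathbb R^\Omega$, and put

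$$x^{(i)}=\sum_\omega\deg_E(\mathrm{gr}_\omega\Lambda^{(i)})\,\varepsilon_\omega,\qquad \beta_i=\varepsilon_{\omega_i+1}-\varepsilon_{\omega_i}.$$

The divisor $D_i$ is the zero divisor of each of the two natural maps

$$\mathrm{gr}_{\omega_i}\Lambda^{(i-1)}\to\mathrm{gr}_{\omega_i+1}\Lambda^{(i)},\qquad \mathrm{gr}_{\omega_i}\Lambda^{(i)}\to\mathrm{gr}_{\omega_i+1}\Lambda^{(i-1)}.$$

Adding the two resulting expressions for its degree gives

$$2D_i\cdot E=(\beta_i,\ x^{(i-1)}+x^{(i)}). \tag{3}$$

On $E$ the gallery moves only at the step $j$. So $x^{(i)}=x^{(0)}$ for $i<j$, and $x^{(i)}=x^{(l)}$ for $i\ge j$. The step $j$ changes two graded pieces and preserves their tensor product. Thus $x^{(0)}-x^{(l)}=\delta\beta_j$ for some $\delta\in\mathbb R$.

Next we work on the perfection of $E$, where degrees take values in $\mathbb Z[1/p]$. Write $\mathbb D'=\vartheta\mathbb D$. The two maps of vector bundles

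$$\mathrm{gr}_\omega\mathbb D'\to\mathrm{gr}_\omega\mathbb D,\qquad \mathbb D_{\omega-1}/\mathbb D'_{\omega-1}\to\mathbb D_\omega/\mathbb D'_\omega$$

have the same kernel and the same cokernel. Comparing degrees with (2), we see that the coordinates of $x^{(l)}$ are the degrees of the $\mathrm{gr}_\omega\mathbb D'$. The coordinates of $x^{(0)}$ are, up to the shift $\tau$, the degrees of the $\mathrm{gr}_\omega\mathbb D$.

The map $\vartheta^{-1}$ identifies the Frobenius pullback of $\mathbb D'$ with $\mathbb D$. It permutes the graded pieces in a way that depends only on the datum. Hence $x^{(l)}=\Theta x^{(0)}$, where $p\Theta$ is a permutation matrix independent of $E$ and $j$.

In the notation of 2.1 we now have $x^{(i)}=\delta\xi_j^{(i)}$, and (3) becomes $2D_i\cdot E=\delta\alpha_{ij}$. Both $D_j\cdot E$ and $\alpha_{jj}$ are positive, so $\delta>0$. Thus 2.3 (ii) holds.

**3.3.3. End of the proof.** The image of $\mathcal Y$ in $C$ is a union of points of $P$ and of whole curves of Lemma 3.2, because $S$ is closed and $\mathcal G_k$-stable. The fibres of $\mathcal Y$ over this image are connected. So every connected component of $\mathcal Y$ meets $\bigcap_iD_i$. By Proposition 2.3, $f$ pulls back to $0$ on $\mathcal Y$.

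As $\mathbf M_k$ is reduced, $\mathcal O_{\mathbf M_k}$ injects into the product over all $S$ of the direct images of the $\mathcal O_{\widetilde S}$. This injectivity is preserved by flat base change and completion. Therefore $f=0$. $\square$

## 4. The proof of the Basic Theorem A

We treat $\mathcal M(X)$ and $\mathcal M(X,\lambda)$ together, and call the second the *polarized case*. In 4.2 to 4.4 all formal schemes are in characteristic $p$.

**4.1. Notation.** Let $H_0$ be the connected $p$-divisible group of height $2$ and dimension $1$, with a principal quasi-polarization $\lambda_0$. Let $H=H_0^2$, with the product quasi-polarization $\lambda$. Let $\mathcal M^0$ be the connected component of the base point $y_0$ in $\mathcal M(H)_k$ or in $\mathcal M(H,\lambda)_k$.

We recall two facts from [LO]. All principal quasi-polarizations of $H$ are isomorphic. Every group of height $4$ and slope $1/2$ is joined to a copy of $H$ by a projective line in its Rapoport–Zink space, namely the family of quotients of $H$ by subgroups $\alpha_p$. The second fact also holds in the polarized case.

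**4.2. Proposition.** *We have $\mathcal O(\mathcal M^0)=k$. Moreover, there is a self-quasi-isogeny $\gamma$ of $H$ that preserves $\lambda$ and $\mathcal M^0$ and satisfies $\gamma^N+\gamma^{-N}=p^N+p^{-N}$ for all $N$.*

*Proof.* Let $c\in M_2(\mathbb Z_p)\subset\mathrm{End}(H)$ be a symmetric matrix whose characteristic polynomial is irreducible modulo $p$. Such matrices form a nonempty open set of symmetric matrices. Put $F=\mathbb Q_p[c]$. Then $(H,c)$ defines a basic EL datum with $J(\mathbb Q_p)=\mathrm{GL}_2(F)$.

Let $\mathcal H_c$ be the connected component of $y_0$ in the special fibre of the Rapoport–Zink space of $(H,c)$. It is formally smooth of dimension $2$. A Hodge filtration that is a line in each eigenspace of $c$ is automatically isotropic. So by Grothendieck–Messing theory $\lambda$ lifts to every deformation of $(H,c)$. The identity principle gives $\mathcal H_c\subset\mathcal M(H,\lambda)_k$.

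The kernel of Frobenius defines a section from $\mathcal H_c$ to the space of Iwahori level, which is flat in this case. As $H$ is superspecial, the section sends $y_0$ to a point $y\in P$. By Theorem 3.3, every function on $\mathcal H_c$ has constant germ at $y_0$.

The group $\mathrm{SL}_2(F)$ is generated by the two maximal parahoric subgroups that contain the stabilizer of $y$. Each of them preserves one of the curves of Lemma 3.2 through $y$. Hence $\mathrm{SL}_2(F)$ preserves $\mathcal H_c$. It also preserves $\lambda$. We take $\gamma=\mathrm{diag}(p,p^{-1})\in\mathrm{SL}_2(F)$.

It remains to show that there are enough such subspaces. The deformation space of $H$ contains the curve over which the group is the square of the universal deformation of $H_0$. Its geometric generic fibre is ordinary. The Kodaira–Spencer map is an isomorphism everywhere. So Taylor expansion at the generic point of this curve gives the universal deformation of that ordinary group, which is the Serre–Tate torus $\widehat{\mathbb G}_m\otimes M_2(\mathbb Z_p)$ [Ka].

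The germ of $\mathcal H_c$ contains the curve. By smoothness and a dimension count, it becomes the subtorus with cocharacter group $\mathbb Z_p[c]$. So the germs of the $\mathcal H_c$ give infinitely many distinct smooth surfaces in the three-dimensional deformation space of $(H,\lambda)$. A power series that vanishes on all of them is zero. This proves $\mathcal O(\mathcal M^0)=k$ in the polarized case.

In the other case, apply this result to $\lambda_0\otimes c$ for every symmetric $c\in\mathrm{GL}_2(\mathbb Z_p)$. The deformation spaces of these quasi-polarized groups are smooth hypersurfaces in the deformation space of $H$. They become the subtori with cocharacter groups $\{q\mid cq\text{ is symmetric}\}$. So there are infinitely many of them, and we conclude as before. $\square$

**4.3. Proposition.** *Let $Y=Y_1\times H\times Y_3$, with $Y_1$ multiplicative and $Y_3$ étale. In the polarized case assume that $Y_1$ is dual to $Y_3$, and give $Y$ the natural quasi-polarization. Then every function $f$ on the special fibre of the Rapoport–Zink space of $Y$ has constant germ at the base point.*

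*Proof.* Embed $\mathcal M^0$ in this space by taking the product with $Y_1\times Y_3$. For a $k$-algebra $A$, let $U(A)$ be the group of self-quasi-isogenies of $Y_A$ of the form

$$\begin{pmatrix}1&\psi&q\\0&1&v\\0&0&1\end{pmatrix},\qquad \psi:H\to Y_1,\quad v:Y_3\to H,\quad q:Y_3\to Y_1 .$$

In the polarized case we require that they preserve the quasi-polarization. This group acts on the $A$-points of the Rapoport–Zink space. Its subgroup $U_0(A)$ of integral elements fixes $y_0$. Let $Z$ be the central subgroup defined by $v=\psi=0$.

Let $u\in U(A)$. The function $y\mapsto f(uy)$ on $\mathcal M^0\otimes A$ is constant, as one sees by applying linear forms $A\to k$ and Proposition 4.2. Call its value $\phi(u)\in A$. Let $\Sigma(A)$ be the group of all $s\in U(A)$ such that $\phi(us)=\phi(u)$ for all $u$ over all $A$-algebras. It contains the stabilizer $\gamma^NU_0(A)\gamma^{-N}$ of $\gamma^Ny_0$ for every $N\in\mathbb Z$.

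**4.3.1. We have $U(A)=Z(A)\Sigma(A)$.** The pairs $(v,\psi)$ add under multiplication in $U(A)$. In the polarized case $\psi$ is determined by $v$, and $q$ must solve an equation $q-q^t=r$ for an antisymmetric matrix $r$. If $v$ is integral, the entries of $r$ lie in the torsion-free group $T_p\mu_{p^\infty}(A)$. So $r$ has zero diagonal, and there is an integral solution $q$.

Thus, in both cases, every integral pair comes from an element of $U_0(A)$. The product of the conjugates of this element by $\gamma^N$ and by $\gamma^{-N}$ has the pair $(p^N+p^{-N})(v,\psi)$. Every pair that occurs in $U(A)$ is of this form for large $N$. This proves the claim. Since $Z$ is central, it also follows that $\Sigma(A)$ contains all commutators of $U(A)$.

**4.3.2. The function $\phi$ is constant.** Let $\Xi$ be the lattice of all matrices over $\mathbb Z_p$ of the size of $q$, or of all symmetric ones in the polarized case. Then $Z=V_p\mu_{p^\infty}\otimes\Xi$. The restriction of $\phi$ to $Z$ is invariant under $Z\cap U_0$. By flat descent it comes from a function $g$ on the formal torus $T=\mu_{p^\infty}\otimes\Xi$.

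The translations that fix $g$ form a closed subgroup of $T$, which contains the images of all commutators. Let $e_{ij}$ be the elementary matrices. Locally for the flat topology, these images include $\zeta\otimes e_{ij}$ for every value $\zeta$ of a Weil pairing $H[p^N]\times H^t[p^N]\to\mu_{p^N}$. In the polarized case they include $\zeta\otimes(e_{ij}+e_{ji})$.

The Weil pairing is perfect, so it factors through no proper subgroup scheme of $\mu_{p^N}$. The displayed matrices span $\Xi\otimes\mathbb Q$. Hence all of $T$ fixes $g$. So $g$ is constant, and by 4.3.1 $\phi$ is constant.

**4.3.3. End of the proof.** Let $Y'$ be a deformation of $Y$ over an artinian $k$-algebra. It has a canonical filtration with graded pieces $Y_1$, a deformation $H'$ of $H$, and $Y_3$. This filtration splits over a faithfully flat algebra $A$: one adjoins compatible division points of $Y'$ and of its dual. In the polarized case the section of $Y_3$ can be made isotropic by solving $q-q^t=r$ as above, and we then split off $H'$ as an orthogonal complement.

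In this splitting, the quasi-isogeny $Y_A\to Y'_A$ is triangular. So $Y'_A=uy$, where $u\in U(A)$ and $y\in\mathcal M^0(A)$ is given by $H'$. Therefore $f(Y')=\phi(u)=f(y_0)$. $\square$

**4.4. Proof of 1.2 (i).** Let $X$ be wide and let $f\in\mathcal O(\mathcal M_k)$. Any closed point can serve as the base point. So it suffices to show that the germ $f(z)\in k[[z_1,\dots,z_l]]$ of $f$ at the base point is constant.

**4.4.1. A deformation.** The Newton polygon of the local-local part of $X$ joins $(0,0)$ to $(c_0+d_0,d_0)$. Each of its interior vertices $(x,y)$ satisfies $y\ge1$ and $y\ge x-c_0+1$. As $c_0,d_0\ge2$, the polygon lies on or above the graph of

$$\max\bigl(0,\ (x-c_0+2)/2,\ x-c_0\bigr).$$

This graph has the slopes $0$, $1/2$ and $1$, with multiplicities $c_0-2$, $4$ and $d_0-2$.

By Oort's theorem [Oo], every Newton polygon with the same endpoints that lies on or below that of $X$ occurs in the universal deformation of $X$. The same holds for symmetric polygons in the polarized case. So there is a deformation $\mathcal X$ of $X$ over $k[[t]]$, given by $z=\zeta(t)$, whose fibre over $k'=\overline{k((t))}$ has a local-local part of height $4$ and slope $1/2$.

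Let $\mathcal M'$ be the special fibre of the Rapoport–Zink space of $\mathcal X_{k'}$. By 4.1, the connected component of its base point contains a group as in Proposition 4.3. Hence every function on $\mathcal M'$ has constant germ at the base point.

**4.4.2. Transfer of $f$ to $\mathcal M'$.** Let $Q_N$ be the projective $k[[t]]$-scheme of finite locally free subgroups $\Gamma\subset\mathcal X[p^{2N}]$. To $\Gamma$ we attach the quasi-isogeny $\mathcal X\to\mathcal X/\Gamma$ that is $p^{-N}$ times the projection. In the polarized case we keep only the closed subscheme over which it carries the quasi-polarization to a principal one. The $Q_N$ form an increasing sequence of closed subschemes, and $\mathcal M'=\bigcup_NQ_{N,k'}$.

Modulo each power of $t$, the identity of $X$ lifts to a unique quasi-isogeny $X\to\mathcal X$. So the $t$-adic completion of $Q_N$ maps to $\mathcal M_k$. Since $Q_N$ is proper over $k[[t]]$, the theorem on formal functions shows that the pullback of $f$ comes from a unique $f_N\in\mathcal O(Q_N)$. The $f_N$ are compatible, and they define a function $f'$ on $\mathcal M'$.

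**4.4.3. Taylor expansion.** Fix $m$, and put $A=k[[t]][\epsilon_1,\dots,\epsilon_l]/(\epsilon_1,\dots,\epsilon_l)^m$. The substitution $z=\zeta(t)+\epsilon$ gives a deformation of $\mathcal X$ over $A$. By rigidity it receives a quasi-isogeny from $\mathcal X_A$ that lifts the identity. This is an $A$-point of some $Q_N$. The value of $f_N$ at this point is $f(\zeta(t)+\epsilon)$, as one checks modulo each power of $t$.

Over $k'$ this point becomes an infinitesimal deformation of the base point of $\mathcal M'$. By 4.4.1, the value of $f'$ there does not involve $\epsilon$. Thus $f(\zeta(t)+\epsilon)=f(\zeta(t))$ in $A$. Setting $t=0$ gives $f(\epsilon)\equiv f(0)$ modulo $(\epsilon)^m$. As $m$ is arbitrary, the germ of $f$ is constant. $\square$

**4.5. Proof of 1.2 (ii) and (iii).** Part (ii) follows from (i) by flatness. For (iii) we use two facts, which are needed again in Section 5.

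**(a)** Let $\mathcal N$ be normal, flat and locally formally of finite type over a complete discrete valuation ring. The analytic functions of norm at most $1$ on its generic fibre are the functions on $\mathcal N$ [dJ, Thm. 7.4.1].

**(b)** Let $f$ be a bounded function on a finite étale cover of a rigid space. The coefficients of its characteristic polynomial are bounded. If they are locally constant, so is $f$.

By (a) and (ii), the generic fibre of $\mathcal M$ over $W[1/p]$ is Liouville. Let $f$ be a bounded function on it over a complete extension $L$. Apply a bounded linear form $L\to W[1/p]$ to $f$. The result is an analytic function over $W[1/p]$. It is bounded, as one sees from the power series on the residue polydiscs, so it is locally constant. Such linear forms separate the elements of $L$, hence $df=0$. Now (b) gives (iii). $\square$

## 5. The proof of the Basic Theorem B

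**5.1. Null factors.** In this section, functions and points are defined over finite extensions of $\breve{\mathbb Q}_p$. Let $\mathcal F$ be the flag variety of $\{\mu\}$. The period map $\pi:M_K\to\mathcal F$ is a $J(\mathbb Q_p)$-equivariant étale covering of the admissible locus $\mathcal F^a$, with fibres $G(\mathbb Q_p)/K$. The space $\mathcal F^a$ is geometrically connected [GL, Thm. 1.1]. For EL data the $M_K$ are the spaces of Rapoport and Zink [SW2, Cor. 24.3.5].

Since $b$ is basic, $\mathcal F$ is homogeneous under $J$. Write $\mathcal F=\prod_\kappa\mathcal F_\kappa$, where $\kappa$ runs through the absolutely simple factors of $J^{\rm ad}$. Accordingly $df=\sum_\kappa d_\kappa f$. We call $\kappa$ *null* if $d_\kappa f=0$ for every bounded function $f$ of every level. We must show that all $\kappa$ are null.

**5.2. Lemma.** *Let $x=(x_K)$ be a compatible system of points of the tower, with image $y\in\mathcal F^a$. Let $v\ne0$ be a tangent vector at $y$ along $\mathcal F_\kappa$. Suppose that $df(v)=0$ at $x$ for every bounded function $f$ of every level. Then $\kappa$ is null.*

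*Proof.* The group $G(\mathbb Q_p)$ preserves boundedness and is transitive on the compatible systems over $y$. So the hypothesis holds at every point $x'\in M_K$ over $y$. Since $\mathcal F^a$ is connected, each connected component of $M_K$ contains such a point. It therefore suffices to prove that $d_\kappa f=0$ near $x'$.

Use $\pi$ to identify a neighbourhood of $x'$ with a neighbourhood of $y$. Let $\mathcal U$ be a small open affinoid subgroup of $J^{\rm an}$ that is a polydisc over $\mathbb Q_p$. The function $j\mapsto df(jv)$ is analytic on $\mathcal U$. It vanishes on $\mathcal U(\mathbb Q_p)$, because $f\circ j$ is bounded for $j\in J(\mathbb Q_p)$. So it vanishes identically.

The stabilizer of $y$ in $\mathcal U$ is Zariski dense in the parabolic subgroup that fixes $y$. As $\mu$ is minuscule, this parabolic subgroup acts irreducibly on the tangent space of $\mathcal F_\kappa$. Hence the vectors $jv$ span the tangent space along $\mathcal F_\kappa$ at each point of the neighbourhood $\mathcal Uy$ of $y$. $\square$

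**5.3. Lemma.** *Whether $\kappa$ is null depends only on the $\mathbb Q_p$-simple factor of the adjoint datum to which $\kappa$ belongs.*

*Proof.* The isogeny $G\to G^{\rm ad}\times G^{\rm ab}$ does not change $\mathcal F^a$ and is proper on $\mathbb Q_p$-points. So it induces finite étale maps between the members of the two towers. If $\kappa$ is null for the target, it is null for $G$: apply 4.5 (b) along the leaves tangent to $\mathcal F_\kappa$. The converse follows by pulling back functions and using Lemma 5.2.

The tower of a product is the product of the towers, and the tower of a torus has dimension zero. The lemma follows by restricting functions to slices. $\square$

We may now assume that $G$ is adjoint and that $J=\mathrm{Res}_{F/\mathbb Q_p}J_0$, with $J_0$ absolutely simple and isotropic.

**5.4. Inner type A.** Suppose that $J_0$ is of inner type A. By Lemma 5.3 we may replace our datum by an EL datum as in 3.1. The generic fibre of the formal scheme $\mathcal N$ of Theorem 3.3 is a nonempty open subspace at Iwahori level. By Theorem 3.3 and 4.5 (a), its bounded functions are constant. By 4.5 (b), its preimages at all deeper levels are Liouville. Lemma 5.2 now shows that every $\kappa$ is null.

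**5.5. Lemma.** *Suppose that $J_0$ is not of inner type A. Then $J_0$ has a connected reductive subgroup $J_0'$ of maximal rank, with anisotropic centre, whose adjoint group has a factor of the form $\mathrm{Res}_{F'/F}\mathrm{PGL}_2$.*

*Proof.* Suppose first that $J_0$ is not a nonsplit group of type $C_n$, where $B_2$ is counted as $C_2$. The tables of [Ti] for $p$-adic fields show that the vertices of the Dynkin diagram adjacent to the affine vertex are distinguished. So the highest root and its negative generate a split group of type $A_1$ over $F$. Let $J_0'$ be the product of this group and of its connected centralizer. It has maximal rank, and it is semisimple unless $J_0$ is of outer type A. In that case it is a product of two unitary groups modulo scalars, and its centre is anisotropic.

A nonsplit group of type $C_n$, $n\ge2$, is isogenous to a quaternionic unitary group $\mathrm{SU}_n(D)$. This group contains $\mathrm{SU}_2(D)\times\mathrm{SU}_{n-2}(D)$. The group $\mathrm{SU}_2(D)$ is the spin group of a quadratic space of dimension $5$. Such a space contains a nondegenerate isotropic subspace of dimension $4$. The spin group of this subspace is $\mathrm{Res}_{F'/F}\mathrm{SL}_2$, with $F'/F$ quadratic. Let $J_0'$ be the image of its product with $\mathrm{SU}_{n-2}(D)$. $\square$

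**5.6. The other types.** Let $J'=\mathrm{Res}_{F/\mathbb Q_p}J_0'$, and let $T$ be an elliptic maximal torus of $J'$. It is an anisotropic maximal torus of $J$.

Fix $\kappa$ with $\dim\mathcal F_\kappa>0$. Let $\kappa'$ be one of the factors of type $A_1$ provided by Lemma 5.5 that lies in $\kappa$. The Weyl group orbit of the $\kappa$-component of $\mu$ spans the cocharacter space of $\kappa$. So there is $\mu'\in X_*(T)$ in the class $\{\mu\}$ that is nontrivial on $\kappa'$.

Let $c\in T(\breve{\mathbb Q}_p)$ have Kottwitz invariant $-\mu'$. As $T$ is anisotropic, $c$ is basic both in $J'$ and in $J$. Basic classes are determined by their Kottwitz invariants [Ko]. Hence the twist of $J$ by $c$ is $G$, and $c^{-1}$ represents $b$. Let $G'\subset G$ be the twist of $J'$ by $c$. We obtain a morphism of basic local Shimura data

$$(G',c^{-1},\{\mu'\})\longrightarrow(G,b,\{\mu\}),$$

and the inner form attached to its source is $J'$. This morphism induces a map of towers over the closed immersion $\mathcal F'\hookrightarrow\mathcal F$.

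By 5.4 and Lemma 5.3, the factor $\kappa'$ is null for $G'$. Bounded functions pull back to bounded functions. So a nonzero tangent vector along $\mathcal F'_{\kappa'}$, at any point of the tower of $G'$, satisfies the hypothesis of Lemma 5.2 for $G$. Thus $\kappa$ is null. This ends the proof of Theorem B. $\square$

## 6. An application to Newton stratifications

Let $\mathcal A$ be the moduli scheme over $W$ of principally polarized abelian varieties of dimension $g$, with a level $N\ge3$ structure, where $N$ is prime to $p$. The formal functions along the ordinary locus are the $p$-adic modular functions. On the strata of $p$-rank at most $g-2$ the analogous ring is trivial.

**6.1. Corollary.** *Let $Z\subset\mathcal A_k$ be a locally closed Newton stratum of $p$-rank at most $g-2$. The completions of $\mathcal A$ and of $\mathcal A_k$ along $Z$ are Liouville. So is the tube of $Z$, with any finite level structure at $p$.*

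*Proof.* Let $x\in Z(k)$, and let $(X,\lambda)$ be its $p$-divisible group. Then $c_0=d_0\ge2$, so $X$ is wide. The uniformization morphism $\mathcal M(X,\lambda)\to\mathcal A$ of [RZ, Ch. 6] factors through the completion along $Z$. By the Serre–Tate theorem, it identifies the complete local rings at the base point and at $x$. So by Theorem A (i) and (ii), every formal function has constant germ at $x$. The statement about the tube follows from 4.5 (a) and (b). $\square$
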